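\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\saw}[1]{(\!(#1)\!)}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\ehr}{ehr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\title{The periodic parts of Ehrhart quasi-polynomials of convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McAllister showed that the Ehrhart coefficients of a not necessarily convex rational polytope can have arbitrary periods. We prove this for convex polytopes, and we determine all possible pairs consisting of a period sequence and an index sequence. We then determine the possible coefficient functions themselves. In every dimension $n\ge3$ we characterize the Ehrhart quasi-polynomials of convex rational $n$-polytopes up to the addition of a polynomial. Apart from integrality, the only constraints are the classical ones on the two leading coefficients. This characterization fails in dimension $2$.
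\end{abstract}

\maketitle

\section{Introduction}

An \emph{$n$-polytope} will always mean a \emph{convex} polytope of dimension $n$ in $\R^n$ with rational vertices. A \emph{quasi-polynomial} is a function $f(t)=\sum_i c_i(t)t^i$ on $\Z$ with periodic coefficients $c_i\colon\Z\to\Q$. By Ehrhart's theorem, for each $n$-polytope $P$ there is an integer-valued quasi-polynomial
\[
\ehr_P(t)=\sum_{i=0}^n c_i(t)t^i
\]
that equals $|tP\cap\Z^n|$ for $t\ge0$; see \cite{BR}. Let $p_i(P)$ be the minimum period of $c_i$. Since $c_n$ is the volume, $p_n(P)=1$.

The \emph{index} $\ind F$ of a face $F$ is the least $m\ge1$ such that the affine hull of $mF$ contains a lattice point. The \emph{$i$-index} $m_i(P)$ is the least common multiple of the indices of the $i$-dimensional faces. Clearly $m_{i+1}(P)\mid m_i(P)$.

\subsection*{Previous results}
McMullen \cite{McM} proved that $p_i(P)\mid m_i(P)$. Beck, Sam and Woods \cite{BSW} proved that $p_{n-1}(P)=m_{n-1}(P)$. They also realized every divisibility chain of indices by a simplex with $p_i=m_i$ for all $i$. McAllister and Woods \cite{MW} showed that for $n\ge2$ the minimum period of $\ehr_P$ can be any divisor of $m_0(P)$.

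McAllister and Moriarity \cite{MM} realized all period sequences $(p_0,p_1,1)$ by convex polygons. In higher dimensions, convex polytopes are known for the sequences $(p_0,p_1,1,\dots,1)$, by work of McAllister and Rochais \cite{MR} and McAllister \cite{McA}. The main theorem of \cite{McA} realizes every sequence $(p_0,\dots,p_{n-1},1)$, but only by a polytopal ball that need not be convex. To my knowledge this is the strongest previous result on period sequences. In a related direction, Nguyen and Pak \cite{NP} showed that the values of an Ehrhart quasi-polynomial can fluctuate arbitrarily on a finite range of consecutive dilations.

\subsection*{New results}
The first theorem achieves convexity and prescribes the indices as well.

\begin{main}\label{A}
Let $n\ge2$, and let $p_0,\dots,p_{n-1}$ and $m_0,\dots,m_{n-1}$ be positive integers. There is a convex rational $n$-polytope $P$ with $p_i(P)=p_i$ and $m_i(P)=m_i$ for all $i<n$ if and only if
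\[
m_{n-1}\mid m_{n-2}\mid\dots\mid m_0,\qquad p_i\mid m_i\ \text{ for all }i,\qquad p_{n-1}=m_{n-1}.
\]
In particular, every sequence $(p_0,\dots,p_{n-1},1)$ is the period sequence of a convex rational $n$-polytope.
\end{main}

For the last sentence, take $m_i=\lcm(p_i,\dots,p_{n-1})$.

The second theorem prescribes the coefficient functions exactly, up to additive constants. Write $f\sim g$ if $f-g\in\Q[t]$, and write $\{x\}=x-\fl x$.

\begin{main}\label{B}
Let $n\ge3$, and let $f(t)=\sum_{i=0}^n c_i(t)t^i$ be an integer-valued quasi-polynomial, where any $c_i$ may be zero. There is a convex rational $n$-polytope $P$ with $\ehr_P\sim f$ if and only if
\begin{enumerate}
\item[(i)] $c_n$ is constant, and
\item[(ii)] $c_{n-1}(t)=\kappa-\sum_{j=1}^s w_j\{b_jt\}$ for some $s\ge0$, $\kappa,b_j\in\Q$ and $w_j\in\Q_{>0}$.
\end{enumerate}
In particular, every integer-valued quasi-polynomial of degree $k$ differs by a polynomial from the Ehrhart quasi-polynomial of a convex rational polytope of dimension $\max(3,k+2)$.
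\end{main}

For example, every periodic sequence of integers is the Ehrhart function of a convex $3$-polytope minus a polynomial. We make no claim about which polynomial occurs. The hypothesis $n\ge3$ is sharp:

\begin{main}\label{C}
If $n=2$ and $f$ satisfies \textup{(i)} and \textup{(ii)}, then $Lf\sim\ehr_P$ for some integer $L\ge1$ and some convex rational polygon $P$. One cannot always take $L=1$: this fails for the indicator function of $1+23\Z$.
\end{main}

Section~\ref{sec:glue} shows how to add Ehrhart quasi-polynomials modulo polynomials without losing convexity. It reduces the problem to polytopes with a single non-lattice vertex, which are studied in Section~\ref{sec:spikes}. Theorem~\ref{A} follows in Section~\ref{sec:A}. Theorem~\ref{B} also needs an integrality statement, which we prove with modular units in Section~\ref{sec:modular}. Theorems~\ref{B} and~\ref{C} are proved in Section~\ref{sec:BC}.

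\section{Convex constructions}\label{sec:glue}

\subsection{The local formula}
The \emph{tangent cone} $T_FP$ of $P$ at a nonempty face $F$ is the intersection of the closed half-spaces that contain $P$ and have $F$ in their boundary. Let $\vol F$ be the volume of $F$, normalized by the lattice in the linear space parallel to $F$.

We use McMullen's local formula in the form proved by Berline and Vergne \cite{BV}. \emph{There is a $\Q$-valued function $\alpha$ on rational affine cones in $\R^n$, invariant under translation by $\Z^n$, such that
\[
|P\cap\Z^n|=\sum_F\alpha(T_FP)\vol F
\]
for every $n$-polytope $P$. On a half-space $\langle\nu,x\rangle\le b$ with $\nu\in\Z^n$ primitive, its value is $\frac12-\{b\}$.} (In their notation, $\alpha(T_FP)$ is the value at $0$ of the function $\mu$ of the transverse cone.)

The function $t\mapsto\alpha(t\,T_FP)$, $t\ge1$, is periodic with period dividing $\ind F$. Hence the coefficients of $\ehr_P$ are
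\begin{equation}\label{local}
c_i(t)=\sum_{\dim F=i}\alpha(t\,T_FP)\vol F .
\end{equation}
In particular, if the facet inequalities are $\langle\nu_F,x\rangle\le b_F$ with $\nu_F$ primitive, then
\begin{equation}\label{facet}
c_{n-1}(t)=\sum_{F\text{ facet}}\bigl(\tfrac12-\{b_Ft\}\bigr)\vol F .
\end{equation}

These formulas give the known necessity statements in Theorems~\ref{A} and~\ref{B}. Indeed, \eqref{local} gives $p_i(P)\mid m_i(P)$. Formula \eqref{facet} gives (ii). It also shows that $c_{n-1}(t)=c_{n-1}(0)$ only if $m_{n-1}(P)\mid t$, so $p_{n-1}(P)=m_{n-1}(P)$.

Call a face \emph{fractional} if its index exceeds $1$. A fractional face is proper and has no lattice vertex. All other faces contribute constants to \eqref{local}.

\subsection{Gluing}
For an $n$-polytope $P$ put
\[
K(P)=\{\xi\in\R^n: v+\xi\in\inte T_vP\text{ for every non-lattice vertex $v$ of $P$}\}.
\]
This is an open convex cone. Call $P$ \emph{one-sided} if $K(P)\ne\emptyset$. A convex hull of two translated pieces was used in a special case in \cite{MR}. One-sidedness allows that operation to be iterated.

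\begin{lemma}\label{glue}
Let $n\ge2$, and let $P_1,P_2$ be one-sided $n$-polytopes. There is a one-sided $n$-polytope $P$ with
\[
\ehr_P\sim\ehr_{P_1}+\ehr_{P_2}\qquad\text{and}\qquad m_i(P)=\lcm\bigl(m_i(P_1),m_i(P_2)\bigr)\ \text{ for all }i.
\]
\end{lemma}

\begin{proof}
A nonempty open cone contains two members of a lattice basis. To see this, choose a primitive vector $b_1$ in the cone, extend it to a basis, and add a large multiple of $b_1$ to $b_2$. Affine automorphisms of $\Z^n$ preserve Ehrhart functions and indices. So we may assume that
\[
e_1,e_2\in K(P_1),\qquad -e_1,e_2\in K(P_2).
\]
Replace $P_2$ by $P_2+Le_1$ for a large integer $L$. Then $P_1\cap P_2=\emptyset$. Since the two cones are open, we also have $x_2-x_1\in K(P_1)$ and $x_1-x_2\in K(P_2)$ for all $x_1\in P_1$ and $x_2\in P_2$. Put $P=\conv(P_1\cup P_2)$.

Let $v$ be a non-lattice vertex of $P_1$. Then $P_2\subset\inte T_vP_1$, so every half-space supporting $P_1$ at $v$ contains $P_2$ in its interior. Thus $P$ and $P_1$ have the same supporting half-spaces at $v$, and the boundary $H$ of each satisfies $H\cap P=H\cap P_1$. Hence $P$ and $P_1$ have the same proper faces through $v$, with the same tangent cones. The same holds for $P_2$.

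Every vertex of $P$ is a vertex of $P_1$ or $P_2$. It follows that the set of fractional faces of $P$ is the disjoint union of those of $P_1$ and $P_2$, with unchanged tangent cones. This gives the statement on indices, and \eqref{local} gives the statement on $\ehr_P$. Finally, $e_2\in K(P)$.
\end{proof}

\subsection{Raising the degree}
An \emph{$N$-spike} is a polytope $Q$ with at most one non-lattice vertex such that $NQ$ is a lattice polytope. Its \emph{apex} is the non-lattice vertex, or any vertex if there is none. A spike is one-sided. Only its apex can be a fractional face, so $\ehr_Q\sim\phi$ for some $N$-periodic function $\phi$.

\begin{lemma}\label{roof}
Let $0\le i<n$. Let $Q\subset\R^{n-i}$ be a spike with apex $v$, and let $\ehr_Q\sim\phi$ with $\phi$ periodic. Let $w\in\Q_{>0}$, with $w=1$ if $i=0$. There is a one-sided $n$-polytope $R=R_i(Q,w)$ with
\[
\ehr_R(t)\sim w\,\phi(t)\,t^i+(\text{terms of degree less than }i).
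\]
If $w=1$, then $m_j(R)=\ind v$ for $j\le i$ and $m_j(R)=1$ for $j>i$.
\end{lemma}

\begin{proof}
For $i=0$ take $R=Q$. For $i\ge1$, let $I=[0,w]\times[0,1]^{i-1}$, and let $I'$ be a lattice box with $I\subset\inte I'$. Let $Q_0$ be the convex hull of the vertices of $Q$ other than $v$. Put
\[
F=\{v\}\times I,\qquad R=\conv\bigl(F\cup(Q_0\times I')\bigr).
\]
A linear functional that exposes $v$ in $Q$ exposes $F$ in $R$. Since $Q\times I\subset R\subset Q\times I'$, we have $T_FR=T_vQ\times\R^i$. All vertices of $R$ outside $F$ are lattice points, so every fractional face of $R$ is a face of $F$. If $w=1$, every face of $F$ has index $\ind v$. This proves the last statement.

The cone $T_vQ\times\R^i$ is also the tangent cone of $Q\times[0,1]^i$ at $\{v\}\times[0,1]^i$. No other $i$-face of this product is fractional, and the Ehrhart function of the product is $\ehr_Q(t)(t+1)^i\sim\phi(t)(t+1)^i$. By \eqref{local}, $\alpha(t\,T_FR)-\phi(t)$ is therefore constant. Since $\vol F=w$, applying \eqref{local} to $R$ gives the formula for $\ehr_R$.

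It remains to show that $R$ is one-sided. Fix $x\in\inte Q$. Every $x'$ near $x$ has the form $(1-\theta)v+\theta u$ with $u\in Q_0$ and with $\theta\in(0,1]$ bounded away from $0$. The fibre of $R$ over $x'$ contains $(1-\theta)I+\theta I'$, and hence contains a fixed neighbourhood of $I$. Thus $\{x\}\times I\subset\inte R$, and so $(x-v,0)\in K(R)$.
\end{proof}

\section{Ehrhart functions of spikes}\label{sec:spikes}

Fix $N\ge2$. Let $\cS_d=\cS_d(N)$ be the set of quasi-polynomials that are equivalent under $\sim$ to a finite sum of Ehrhart functions of $d$-dimensional $N$-spikes. It is closed under addition, so
\[
\cG_d=\cG_d(N)=\cS_d\cap(-\cS_d)
\]
is a group. Dilating the spikes shows that both sets are closed under $f(t)\mapsto f(at)$ for integers $a\ge1$.

Let $\delta_r$ be the indicator function of $r+N\Z$. Define $\Sigma f(t)=\sum_{s=0}^tf(s)$ for $t\ge0$. The operator $\Sigma$ maps quasi-polynomials to quasi-polynomials and polynomials to polynomials. For integers $a,k\ge1$, the triangle
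\[
\Delta(a,k)=\conv\{(0,0),\,(k,0),\,(k,a/N)\}
\]
is an $N$-spike, and
\begin{equation}\label{tri}
\ehr_{\Delta(a,k)}(t)=\sum_{j=0}^{kt}\Bigl(\Bigl\lfloor\frac{aj}{kN}\Bigr\rfloor+1\Bigr).
\end{equation}

\begin{lemma}\label{plane}
The group $\cG_2$ contains $\fl{at/N}$ for all $a\in\Z$. It contains $\ehr_{\Delta(a,k)}$ whenever $\gcd(a,kN)=1$. It also contains $\delta_0$, $\Sigma\delta_0$ and $\Sigma^2\delta_0$.
\end{lemma}

\begin{proof}
Let $c=kN$ and $\gcd(a,c)=1$. Choose an integer $L$ with $a'=Lc-a>0$. Then $\fl{aj/c}+\fl{a'j/c}$ equals $Lj$ if $c\mid j$, and $Lj-1$ otherwise. By \eqref{tri},
\begin{equation}\label{compl}
\ehr_{\Delta(a,k)}+\ehr_{\Delta(a',k)}\sim\fl{t/N}.
\end{equation}
So $\fl{t/N}\in\cS_2$. Up to $\sim$, the function $\fl{at/N}$ depends only on $a$ modulo $N$. By dilation it lies in $\cS_2$ for every $a\in\Z$.

For the negatives we adapt the period-collapse constructions of \cite{MW,MM}. If $N(t-1)<j\le Nt$, then $\fl{(N-1)j/N}=j-t$, and so $\fl{(N-1)j/N^2}=\fl{(j-t)/N}$. The identity $\sum_{l=0}^{N-1}\fl{(s+l)/N}=s$ for $s\in\Z$ now gives
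\[
\ehr_{\Delta(N-1,N)}(t)-\ehr_{\Delta(N-1,N)}(t-1)=N+(N-1)(t-1).
\]
Thus $\ehr_{\Delta(N-1,N)}$ is a polynomial. The $N$-spike with vertices $(0,0)$, $(2N,0)$ and $(N,(N-1)/N)$ is the union of $\Delta(N-1,N)$ and its mirror image. Its Ehrhart function is
\[
2\ehr_{\Delta(N-1,N)}(t)-\fl{(N-1)t/N}-1\sim-\fl{-t/N}.
\]
By dilation, $-\fl{at/N}\in\cS_2$ for every $a\in\Z$. This proves the first claim, and \eqref{compl} then gives the second. The third follows from
\[
\delta_0=1+\fl{t/N}+\fl{-t/N},\qquad \Sigma\delta_0=1+\fl{t/N},\qquad \Sigma^2\delta_0=\ehr_{\Delta(1,1)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{up}
Both $\cG_d$ and $\Sigma\cG_d$ are contained in $\cG_{d+1}$.
\end{lemma}

\begin{proof}
Let $Q\subset\R^d\subset\R^{d+1}$ be an $N$-spike. After a lattice translation, $0\in Q$. The pyramid $\conv(Q\cup\{e_{d+1}\})$ and the bipyramid $\conv(Q\cup\{\pm e_{d+1}\})$ are $N$-spikes. Their Ehrhart functions are $\Sigma\ehr_Q$ and $2\Sigma\ehr_Q-\ehr_Q$. Hence the operators $\Sigma$ and $2\Sigma-1$ map $\cS_d$ into $\cS_{d+1}$, and so map $\cG_d$ into the group $\cG_{d+1}$. The same then holds for $1=2\Sigma-(2\Sigma-1)$.
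\end{proof}

Let $B_1(x)=\saw x$ be the sawtooth function, equal to $\{x\}-\frac12$ for $x\notin\Z$ and to $0$ for $x\in\Z$. Let $B_2(x)=\{x\}^2-\{x\}+\frac16$. The next lemma is classical (compare \cite{Mil}); we include a proof.

\begin{lemma}\label{span}
The functions $t\mapsto B_s(at/N)$, with $a\in\Z$ and $s\in\{1,2\}$, span the $\Q$-vector space of $N$-periodic functions $\Z\to\Q$.
\end{lemma}

\begin{proof}
Suppose that $\mu\colon\Z/N\Z\to\Q$ is nonzero and orthogonal to all of them. Put
\[
h_1(k)=\sum_{t\bmod N}\mu(t)\sin\frac{2\pi kt}N,\qquad h_2(k)=\sum_{t\bmod N}\mu(t)\cos\frac{2\pi kt}N .
\]
The Fourier series of $B_1$ and $B_2$ converge to them everywhere. They give
\begin{equation}\label{four}
\sum_{k\ge1}h_s(ak)k^{-s}=0\qquad(a\in\Z,\ s=1,2).
\end{equation}
Choose $s$ with $h_s\neq0$. Among the $a\in\Z/N\Z$ with $h_s(a)\ne0$, choose one of least additive order $M$. Then $k\mapsto h_s(ak)$ is $M$-periodic and vanishes unless $\gcd(k,M)=1$.

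For some Dirichlet character $\chi$ modulo $M$, the number $C=\sum_{u\bmod M}\bar\chi(u)h_s(au)$ is nonzero. For all $k\in\Z$ we have $\sum_u\bar\chi(u)h_s(auk)=C\chi(k)$. If $s=1$, taking $k=-1$ shows that $\chi$ is odd, hence nonprincipal. Now \eqref{four} gives $L(s,\chi)=0$. This contradicts the Euler product if $s=2$, and Dirichlet's theorem if $s=1$.
\end{proof}

\begin{proposition}\label{rational}
If $d\ge2$, every $N$-periodic function $\Z\to\Q$ has a positive integer multiple in $\cG_d(N)$.
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{sawfloor}
\saw{t/N}\sim\tfrac12\delta_0(t)-\fl{t/N}.
\end{equation}
With $x=\{t/N\}$, we also have
\[
\Sigma^2\delta_0(t)=\sum_{j=0}^{\fl{t/N}}(t-Nj+1)=\Bigl(\frac tN-x+1\Bigr)\Bigl(\frac t2+\frac{Nx}2+1\Bigr)\sim\fl{t/N}-\frac N2B_2(t/N).
\]
By Lemma~\ref{plane} and dilation, $\cG_2$ contains $2B_1(at/N)$ and $NB_2(at/N)$ for all $a$. Now apply Lemmas~\ref{span} and~\ref{up}.
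\end{proof}

The proposition also holds, trivially, for $N=1$.

\section{Proof of Theorem \ref{A}}\label{sec:A}

Necessity was shown in Section~\ref{sec:glue}. Suppose that the $p_i$ and $m_i$ satisfy the stated conditions. Call an $n$-polytope $P$ \emph{admissible} if it is one-sided and $m_i(P)\mid m_i$ for all $i<n$. The gluing of Lemma~\ref{glue} preserves admissibility.

For $-1\le i\le n-2$, let $W_i$ be the space of quasi-polynomials whose coefficient of $t^j$ is $m_j$-periodic for $j\le i$ and constant for $j>i$.

\smallskip
\noindent\emph{Claim. Every $g\in W_i$ has a positive integer multiple that is equivalent to the Ehrhart function of an admissible polytope.}
\smallskip

We use induction on $i$. For $i=-1$ any lattice polytope works. Let $i\ge0$, and let $\phi$ be the coefficient of $t^i$ in $g$. Since $n-i\ge2$, Proposition~\ref{rational} gives an integer $L\ge1$ and $m_i$-spikes $Q_1,\dots,Q_r\subset\R^{n-i}$ with $L\phi\sim\sum_l\ehr_{Q_l}$. The polytopes $R_i(Q_l,1)$ of Lemma~\ref{roof} are admissible, because $m_i\mid m_j$ for $j\le i$. By that lemma and \eqref{local},
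\[
g'=Lg-\sum_l\ehr_{R_i(Q_l,1)}\in W_{i-1}.
\]
By induction, $L'g'\sim\ehr_{P'}$ with $L'\ge1$ and $P'$ admissible. Gluing $P'$ to $L'$ copies of each $R_i(Q_l,1)$ realizes $L'Lg$. This proves the claim.

For $0\le i<n$ consider the spike
\[
U_i=\conv\{0,\ e_1/m_i,\ e_2,\dots,e_{n-i}\}\subset\R^{n-i},
\]
whose apex has index $m_i$. Glue the $n$ polytopes $R_i(U_i,1)$ to obtain a one-sided polytope $P_0$. Then $m_j(P_0)=\lcm(m_j,\dots,m_{n-1})=m_j$ for all $j<n$. Since $U_{n-1}=[0,1/p_{n-1}]$, the coefficient of $t^{n-1}$ in $\ehr_{P_0}$ is a constant minus $\{t/p_{n-1}\}$. Put
\[
f(t)=-\sum_{i=0}^{n-1}\{t/p_i\}\,t^i .
\]
Since $p_i\mid m_i$, we have $f-\ehr_{P_0}\in W_{n-2}$. By the claim, $L(f-\ehr_{P_0})\sim\ehr_{P_1}$ for some $L\ge1$ and some admissible $P_1$.

Glue $P_1$ to $L$ copies of $P_0$. The result is a convex polytope $P$ with $m_i(P)=m_i$ and $\ehr_P\sim Lf$. The minimum period of $\{t/p_i\}$ is $p_i$, so $p_i(P)=p_i$. \qed

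\section{Triangles and modular units}\label{sec:modular}

Theorem~\ref{B} allows no integer multiple, so Proposition~\ref{rational} is not enough for the coefficient $c_0$. We again fix $N\ge2$ and prove the following.

\begin{proposition}\label{even}
For every $r\in\Z$, the function $\varepsilon_r=\delta_r+\delta_{-r}$ lies in $\cG_2(N)$.
\end{proposition}

We identify the periodic parts of certain triangles $\Delta(a,k)$ with winding numbers of Siegel functions. We then use the bounded-denominator argument by which Kubert and Lang determined the group of modular units \cite[Ch.~4]{KL}.

\subsection{Classical facts}
Let $\tau$ range over the upper half-plane. Write $e(x)=e^{2\pi ix}$ and $q^x=e(x\tau)$. Let $\Gamma(M)\subset SL_2(\Z)$ be the principal congruence subgroup of level $M$, and write its elements as $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. For $0<r<N$ define, with principal logarithms,
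\[
\lambda_r(\tau)=\frac{\pi i\tau}6+\sum_{j\ge1}\Bigl(\log\bigl(1-e(r/N)q^j\bigr)+\log\bigl(1-e(-r/N)q^j\bigr)\Bigr).
\]
Up to a nonzero constant factor, $\exp\lambda_r$ is the Siegel function $g_{(0,r/N)}$. We use three classical facts.

\begin{enumerate}
\item[(M1)] The function $\exp(12N\lambda_r)$ is invariant under $\Gamma(N)$ and meromorphic at the cusps. For some constant $C_r\ne0$,
\[
\exp\lambda_r(-1/\tau)=C_r\,q^{B_2(r/N)/2}\prod_{j\ge0}(1-q^{j+r/N})(1-q^{j+1-r/N}).
\]
See \cite[Ch.~2, \S1]{KL}.

\item[(M2)] If $\gamma\in\Gamma(12)$ and $c>0$, then
\[
z(\gamma):=\frac{a+d}{12c}-\sum_{\nu\bmod c}\saw{\nu/c}\saw{a\nu/c}-\frac14\in\Z .
\]
Indeed, Dedekind's functional equation \cite[Thm.~3.4]{Apo} gives $\eta(\gamma\tau)^2=e(z(\gamma))(c\tau+d)\eta(\tau)^2$, and $\eta^2$ is a modular form of weight $1$ on $\Gamma(12)$.

\item[(M3)] If a cusp form of integer weight at least $2$ on $\Gamma(M)$ has rational Fourier coefficients, then these coefficients have a common denominator \cite[Thm.~3.52]{Shi}.
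\end{enumerate}

Let $\Gamma=\Gamma(12N)$. For $\gamma\in\Gamma$ and $0<r<N$ put
\[
\Phi_\gamma(r)=\frac{\lambda_r(\gamma\tau)-\lambda_r(\tau)}{2\pi i}.
\]
By (M1) this number lies in $\frac1{12N}\Z$. It is therefore independent of $\tau$, and so $\Phi_{\gamma\gamma'}=\Phi_\gamma+\Phi_{\gamma'}$. Extend $\Phi_\gamma$ to an $N$-periodic function on $\Z$ by setting $\Phi_\gamma(0)=0$.

The next formula is a special case of the transformation law of the generalized Dedekind eta functions \cite[Ch.~VIII]{Sch}. We derive it in our normalization.

\begin{lemma}\label{dedekind}
If $\gamma\in\Gamma$, $c>0$ and $0<r<N$, then
\[
\Phi_\gamma(r)=\frac{a+d}{12c}-\sum_{\nu\bmod c}\saw{\nu/c}\saw{a\nu/c+r/N}.
\]
\end{lemma}

\begin{proof}
Put $x=r/N$ and $\tau=(-d+iy)/c$, so that $\gamma\tau=a/c+i/(cy)$. Let $y\to\infty$. Then $\operatorname{Im}\lambda_r(\tau)\to-\pi d/(6c)$. With $h=2\pi/y$,
\[
\operatorname{Im}\lambda_r(\gamma\tau)=\frac{\pi a}{6c}+\sum_{j\ge1}\psi_j(jh/c),\qquad
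\psi_j(s)=\sum_\pm\arg\bigl(1-e(aj/c\pm x)e^{-s}\bigr).
\]
The function $\psi_j$ depends only on $j$ modulo $c$, and $\psi_{-j}=-\psi_j$. In particular $\psi_0=0$. A summand with $e(aj/c\pm x)=1$ vanishes identically. So $\psi_j$ extends smoothly to $[0,\infty)$ and decays exponentially with its derivatives, and
\[
\psi_j(0)=\pi\saw{aj/c+x}+\pi\saw{aj/c-x}.
\]
For $0<\nu<c$, the Euler--Maclaurin formula gives
\[
\sum_{l\ge0}\psi_\nu\bigl((l+\nu/c)h\bigr)=\frac1h\int_0^\infty\psi_\nu(s)\,ds-\saw{\nu/c}\,\psi_\nu(0)+O(h).
\]
Sum over $\nu$. The integrals cancel because $\psi_{-\nu}=-\psi_\nu$. The substitution $\nu\mapsto-\nu$ shows that the two terms of $\psi_\nu(0)$ contribute equally. Hence
\[
\operatorname{Im}\lambda_r(\gamma\tau)\to\frac{\pi a}{6c}-2\pi\sum_{\nu\bmod c}\saw{\nu/c}\saw{a\nu/c+x}.
\]
The lemma follows, since $2\pi\Phi_\gamma(r)=\operatorname{Im}\lambda_r(\gamma\tau)-\operatorname{Im}\lambda_r(\tau)$.
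\end{proof}

\subsection{Winding numbers are Ehrhart functions}

\begin{lemma}\label{winding}
For every $\gamma\in\Gamma$ we have $\Phi_\gamma\in\cG_2$.
\end{lemma}

\begin{proof}
If $c=0$, then $\gamma\tau=\tau+b$ with $12\mid b$, and $\Phi_\gamma=\frac b{12}(1-\delta_0)\in\cG_2$. Since $\Phi_{\gamma^{-1}}=-\Phi_\gamma$, we may now assume that $c>0$. Write $c=kN$, and put
\[
S(m)=\sum_{\nu\bmod c}\saw{\nu/c}\saw{a(\nu+m)/c}=\sum_{j\bmod c}\saw{(j-m)/c}\saw{aj/c}.
\]
Since $a\equiv1\pmod N$, we have $akt/c\equiv t/N\pmod 1$. Therefore, for all $t\in\Z$,
\begin{equation}\label{PhiS}
\Phi_\gamma(t)=\frac{a+d}{12c}-S(kt)-\Bigl(z(\gamma)+\frac14\Bigr)\delta_0(t).
\end{equation}
For $N\nmid t$ this is Lemma~\ref{dedekind}. For $N\mid t$ it is the definition of $z(\gamma)$.

The difference $\saw{l/c}-\saw{(l-1)/c}$ equals $\frac1c-\frac12$ if $l\equiv0$ or $1\pmod c$, and equals $\frac1c$ otherwise. Also $\sum_{j\bmod c}\saw{aj/c}=0$. Hence
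\[
S(m)-S(m-1)=\tfrac12\saw{am/c}+\tfrac12\saw{a(m-1)/c}.
\]
Summing over $1\le m\le kt$ gives
\begin{equation}\label{tele}
\sum_{j=0}^{kt}\saw{aj/c}=S(kt)-S(0)+\tfrac12\saw{t/N}.
\end{equation}

Choose $a_0>0$ with $a_0\equiv a\pmod c$. Then $\gcd(a_0,c)=1$. So $\fl{a_0j/c}$ equals $a_0j/c-\frac12-\saw{aj/c}$, plus an extra $\frac12$ when $c\mid j$. Using \eqref{tri}, and then \eqref{tele} and \eqref{sawfloor}, we get
\[
\ehr_{\Delta(a_0,k)}(t)\sim-\sum_{j=0}^{kt}\saw{aj/c}+\tfrac12\fl{t/N}\sim-S(kt)+\fl{t/N}-\tfrac14\delta_0(t).
\]
Comparison with \eqref{PhiS} gives
\[
\Phi_\gamma\sim\ehr_{\Delta(a_0,k)}-\fl{t/N}-z(\gamma)\,\delta_0 .
\]
The right side lies in $\cG_2$ by (M2) and Lemma~\ref{plane}.
\end{proof}

\subsection{Proof of Proposition \ref{even}}
We have $\varepsilon_0=2\delta_0\in\cG_2$, so let $0<r<N$. Identify the $N$-periodic functions vanishing at $0$ with $\Q^{N-1}$. Then $H=\{\Phi_\gamma:\gamma\in\Gamma\}$ is a subgroup of $\frac1{12N}\Z^{N-1}$. By Lemma~\ref{winding} it suffices to show that $\varepsilon_r\in H$.

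Suppose not. Extend a $\Z$-basis of $H$ to a $\Q$-basis of $\Q^{N-1}$. A suitable rational multiple of one of the coordinate functionals is then integral on $H$ but not at $\varepsilon_r$. That is, there are $\mu_1,\dots,\mu_{N-1}\in\Q$, with indices read modulo $N$, such that
\begin{equation}\label{dual}
\sum_{j=1}^{N-1}\mu_j\Phi_\gamma(j)\in\Z\quad\text{for all }\gamma\in\Gamma,\qquad\text{and}\qquad\mu_r+\mu_{-r}\notin\Z .
\end{equation}

By \eqref{dual}, the holomorphic function $u=\exp\bigl(\sum_{j=1}^{N-1}\mu_j\lambda_j\bigr)$ is $\Gamma$-invariant. It is meromorphic at the cusps, because a power of it is, by (M1). Since $\Gamma$ is normal in $SL_2(\Z)$, the function $u(-1/\tau)$ has the same properties. By (M1),
\[
u(-1/\tau)=Cq^\rho\,U(q^{1/N}),\qquad U(X)=\prod_{j\ge1,\ N\nmid j}(1-X^j)^{\mu_j+\mu_{-j}}\in1+X\Q[[X]],
\]
with $C\ne0$ and $\rho\in\Q$. Multiplying $C^{-1}u(-1/\tau)$ by a high power of $\eta^{24}$ gives a cusp form on $\Gamma$ with rational coefficients. The series $\eta^{24}/q$ is a unit of $\Z[[q]]$. So (M3) shows that the coefficients of $U$ have a common denominator.

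Let $\ell$ be a prime. For a nonzero series $V\in\Q[[X]]$ with bounded denominators, let $v_\ell(V)$ be the least $\ell$-adic valuation of its coefficients. Since $(\Z/\ell\Z)[[X]]$ is a domain, $v_\ell(VV')=v_\ell(V)+v_\ell(V')$. If $L$ is a common denominator of the $\mu_j$, then $U^L\in1+X\Z[[X]]$, so $v_\ell(U)=0$. This holds for all $\ell$, and hence $U\in\Z[[X]]$.

By \eqref{dual}, there is a least $j$ for which the exponent $\mu_j+\mu_{-j}$ is not an integer. The earlier factors of $U$ are units of $\Z[[X]]$. Dividing by them shows that
\[
1-(\mu_j+\mu_{-j})X^j+O(X^{j+1})
\]
has integer coefficients. This is a contradiction. \qed

\section{Proofs of Theorems \ref{B} and \ref{C}}\label{sec:BC}

\begin{proposition}\label{constant}
Let $n\ge3$ and $N\ge2$. Suppose that $g$ is integer-valued and is the sum of a polynomial in $\Q[t]$ of degree at most $n$ and an $N$-periodic function. Then $g\in\cG_n(N)$.
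\end{proposition}

\begin{proof}
Telescoping gives $\Sigma(\delta_r-\delta_{r+1})\sim\delta_r$ for all $r$. Hence
\[
\Sigma(\varepsilon_r-\varepsilon_{r+1})+\varepsilon_{r+1}\sim(\delta_r-\delta_{-r-1})+(\delta_{r+1}+\delta_{-r-1})=\delta_r+\delta_{r+1}.
\]
The left side lies in $\cG_3$ by Proposition~\ref{even} and Lemma~\ref{up}. Since $\delta_0\in\cG_3$, induction on $r$ shows that every $\delta_r$ lies in $\cG_3\subset\cG_n$. So $\cG_n$ contains all integer-valued $N$-periodic functions.

By Lemmas~\ref{plane} and~\ref{up}, $\cG_n$ also contains $\Sigma^k\delta_0$ for $1\le k\le n$. This function is integer-valued. It is the sum of an $N$-periodic function and a polynomial with leading term $t^k/(k!\,N)$.

Suppose the polynomial part of $g$ has leading term $\kappa t^k$ with $k\ge1$. Write $D_hg(t)=g(t+h)-g(t)$. Then $k!\,N\kappa=D_1^{k-1}D_Ng$ is an integer. So subtracting an integer multiple of $\Sigma^k\delta_0$ from $g$ lowers the degree of its polynomial part. Repeating this step leaves an integer-valued $N$-periodic function.
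\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Necessity was shown in Section~\ref{sec:glue}. Let $f$ satisfy (i) and (ii). We may assume that $0<b_j<1$. We repeatedly subtract from $f$ the Ehrhart functions of one-sided $n$-polytopes. At each stage the remainder is integer-valued and has degree at most $n$.

The segment $[0,b_j]$ is a spike with Ehrhart function $\fl{b_jt}+1\sim-\{b_jt\}$. First subtract the Ehrhart functions of the polytopes $R_{n-1}([0,b_j],w_j)$. By Lemma~\ref{roof}, the coefficients of $t^n$ and $t^{n-1}$ in the remainder are constant.

Next take $i=n-2,\dots,1$ in turn. Suppose the coefficients of the remainder above degree $i$ are constant, and let $\phi$ be its coefficient of $t^i$. By Proposition~\ref{rational}, $L\phi\sim\sum_l\ehr_{Q_l}$ for some $L\ge1$ and some spikes $Q_l\subset\R^{n-i}$. Subtract the Ehrhart functions of the polytopes $R_i(Q_l,1/L)$. By Lemma~\ref{roof}, the coefficients in degrees $i$ and above are now constant. The periods of the lower coefficients may have grown, which does not matter.

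The final remainder satisfies the hypothesis of Proposition~\ref{constant} for some $N$. It is therefore equivalent to a sum of Ehrhart functions of $n$-dimensional spikes. Altogether, $f$ is equivalent to a finite sum of Ehrhart functions of one-sided $n$-polytopes. Lemma~\ref{glue} combines these into one convex polytope. (If the sum is empty, take a lattice polytope.)
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
For $n=2$, the first step of the preceding proof gives $f\sim\ehr_{P_0}+\phi$, with $P_0$ one-sided and $\phi$ periodic. By Proposition~\ref{rational}, some positive multiple $L\phi$ is equivalent to a sum of Ehrhart functions of planar spikes. Gluing these to $L$ copies of $P_0$ realizes $Lf$.

For the second statement, note that $B_1$ is odd and $B_2$ is even. By Lemma~\ref{span}, for every $N$ the functions $\saw{at/N}$ with $0<a<N/2$ span the odd $N$-periodic functions. By counting dimensions they form a basis. Consequently the functions $\saw{\beta t}$, $\beta\in\Q\cap(0,\frac12)$, are linearly independent.

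Now take $N=23$, and suppose that a polygon $P$ has $\ehr_P\sim\delta_1$. Then $m_1(P)=p_1(P)=1$, so the line through each edge contains a lattice point. Each edge is therefore lattice-equivalent to a segment $[\beta,\beta']\times\{0\}$. Counting endpoints with weight $\frac12$, the number of lattice points in the $t$-th dilate of this segment is
\[
(\beta'-\beta)t+\saw{\beta t}-\saw{\beta't}.
\]
By Ehrhart--Macdonald reciprocity \cite{BR}, $\ehr_P(t)-\ehr_P(-t)$ is the number of lattice points on the boundary of $tP$ for $t\ge1$. Summing over the edges, we obtain integers $k_\beta$, almost all zero, such that
\begin{equation}\label{odd}
\delta_1(t)-\delta_{-1}(t)=\sum_{\beta\in\Q\cap(0,1/2)}k_\beta\,\saw{\beta t}.
\end{equation}
Here $\sim$ has become equality because both sides are odd and periodic. The left side is $23$-periodic, so by linear independence only values $\beta=a/23$ occur.

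Let $\chi$ be the Legendre symbol modulo $23$, so $\chi(-1)=-1$. The quadratic residues in $\{1,\dots,22\}$ sum to $92$, and the nonresidues sum to $161$. Hence
\[
\sum_{t=1}^{22}\chi(t)\saw{at/23}=\chi(a)\,\frac{92-161}{23}=-3\chi(a).
\]
(The factor $3$ is the class number of $\Q(\sqrt{-23})$.) Multiply \eqref{odd} by $\chi(t)$ and sum over $1\le t\le22$. The left side gives $2$ and the right side gives a multiple of $3$. This is a contradiction.
\end{proof}

\end{document}
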